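\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title[Source-type solutions with fast convection]{Heat equations with fast convection: a short proof of the uniqueness of source-type solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

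\begin{abstract}
We give a short proof of the theorem of Endal, Ignat and Quir\'os on the uniqueness of nonnegative source-type solutions to heat equations with fast convection. The proof starts from the definition of entropy solution and needs no approximate problems, no $L^1$-contraction and no regularity theory. It applies to all exponents $q\in(0,1)$ and to all nonnegative finite measures as initial data. The key step is a maximum principle obtained from exponential entropies. Together with the standard theory for bounded data, this principle also yields the sign property (without tail control), existence, and the large-time behaviour.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Source-type solutions}
We are concerned with the Cauchy problem
\begin{equation}\label{eq:main}
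\partial_tu+\ml u+\partial_N f(u)=0\quad\text{in }Q:=(0,\infty)\times\rr^N,\qquad u(0)=u_0\quad\text{on }\rr^N.
\end{equation}
Throughout the paper $N\ge1$, $x=(x',x_N)\in\rr^{N-1}\times\rr$, $\partial_N=\partial_{x_N}$,
\[
f(s)=|s|^{q-1}s,\quad 0<q<1,\qquad\qquad \ml=-\Delta_{x'}-\kappa\,\partial_N^2,\quad 0\le\kappa\le1,
\]
and $u_0$ is a nonnegative finite measure of mass $M$. The values $\kappa=1$ and $\kappa=0$ give $\ml=-\Delta$ and $\ml=-\Delta_{x'}$. Convection is called \emph{fast} because $f'$ is unbounded near zero, and one speaks of \emph{source-type} solutions when $u_0=M\delta_0$. Entropy solutions are defined in Section~\ref{sec:entropy}. Our main purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:uniqueness}
Problem~\eqref{eq:main} has at most one nonnegative entropy solution.
\end{theorem}

For $u_0=M\delta_0$, $q\in(1-1/N,1)$ and $\kappa\in\{0,1\}$, this is the main theorem of Endal, Ignat and Quir\'os \cite[Theorem~1.1]{EIQ}, on which the other results of their paper rest. Source-type solutions for $q>1$ had been studied by Liu and Pierre~\cite{LP} and by Escobedo, V\'azquez and Zuazua~\cite{EVZ1,EVZ2}. Lauren\c{c}ot~\cite{Lau} treated $q<1$ when $N=1$ and $\kappa=0$.

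The proof in \cite{EIQ}, which develops the method of \cite{EVZ2,EIQnonlocal}, is the only one we know of in several dimensions. It first identifies the integral of the solution in $x_N$. It then replaces each solution by solutions with truncated data, using well-posedness and $L^1$-contraction. The flux is regularized and, if $\kappa=0$, viscosity is added. Parabolic $L^p$ and Schauder theory make the primitives in $x_N$ classical solutions of a Hamilton--Jacobi equation. These are compared after a shift, and a stability theorem removes the approximations.

We keep from these works the idea of comparing shifted primitives, but we apply it to the given solutions themselves. Two observations suffice.
\begin{enumerate}[(1)]
\item Since $0\le u^q\le 1+u$, Duhamel's formula traps the primitive between two explicit functions that depend only on $u_0$ (Lemma~\ref{lem:potential}). This takes care of the initial time.
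\item If $W$ is the difference of two primitives and $v$ is one of the solutions, the entropy inequality for $e^{-\lambda v}$ makes $e^{pW-\lambda v}$ a subsolution of a linear equation with bounded coefficients. Letting $p$ and then $\lambda$ go to infinity shows that $\sup W$ cannot increase (Lemma~\ref{lem:max}).
\end{enumerate}
Exponential entropies go back to Lax~\cite{Lax}. For one-dimensional conservation laws with convex flux, the passage from an entropy inequality to information on the primitive underlies the single-entropy theorems of Panov~\cite{Pan94} and of De Lellis, Otto and Westdickenberg~\cite{DOW}; see also~\cite{CC}. In particular, the idea of testing the entropy inequality with a function of the primitive comes from~\cite{DOW}. The advantage of the choice in (2) is that the diffusion terms form a perfect square.

The same two lemmas, combined with the standard theory for bounded data, give the remaining theorems of \cite{EIQ}.

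\begin{theorem}\label{thm:sign}
Every entropy solution of~\eqref{eq:main} is nonnegative. Hence uniqueness holds with no sign assumption on the solution.
\end{theorem}

\begin{theorem}\label{thm:existence}
Problem~\eqref{eq:main} has a nonnegative entropy solution, and its mass is $M$ at all times.
\end{theorem}

\begin{remark}
These results extend \cite[Theorems~1.3 and~1.5]{EIQ}. The first of those theorems assumes the tail control $\int_{|x|>r}|u(t)|\to0$ as $t\to0^+$, for all $r>0$. Here it is a consequence, since every nonnegative solution with datum $M\delta_0$ has this property. The restriction $q>1-1/N$, imposed in \cite{EIQ} to ensure conservation of mass, turns out to be unnecessary.
\end{remark}

\subsection{Application to large-time behaviour}
Set
\[
\alpha=\frac{N+1}{2q},\qquad \beta=\alpha-\frac{N-1}{2}>1.
\]

\begin{theorem}\label{thm:asymptotics}
Let $u$ be the entropy solution of~\eqref{eq:main}, and let $U$ be the source-type solution of mass $M$ for $\ml=-\Delta_{x'}$. If $1\le p<\infty$, then
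\[
\lim_{t\to\infty}t^{\alpha(1-\frac1p)}\|u(t)-U(t)\|_{L^p(\rr^N)}=0.
\]
\end{theorem}

The theorem applies in particular to the source-type solution for $\ml=-\Delta$, which may therefore take the place of $U$. Thus it contains \cite[Theorem~1.6]{EIQ}. The Ole\u{\i}nik-type estimates and the compactness lemma of \cite{EIQnonlocal}, which are used there, are not needed.

\subsection{Some open problems}

\noindent\textsc{Slow convection. } Observation (1) depends on the sublinear growth of $f$. We do not know whether a substitute would give uniqueness for general measures when $q>1$.

\noindent\textsc{Signed data. } Observation (2) depends on the concavity of $f$ on $[0,\infty)$. Our method therefore leaves open the question, raised in \cite{EIQ}, of the large-time behaviour for data that change sign.

\subsection{Organization of the paper}
Section~\ref{sec:entropy} fixes the notion of solution. Section~\ref{sec:uniqueness} contains the whole proof of Theorem~\ref{thm:uniqueness} and depends only on Subsection~\ref{sub:def}. Theorems~\ref{thm:sign} and~\ref{thm:existence} are proved in Section~\ref{sec:sign}, and Theorem~\ref{thm:asymptotics} in Section~\ref{sec:asymptotics}.

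%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy formulation}\label{sec:entropy}

\subsection{Entropy solutions}\label{sub:def}
Write $D=(\nabla_{x'},\sqrt\kappa\,\partial_N)$, so that $\ml=-D\cdot D$. We use the usual entropy condition for degenerate parabolic equations \cite{CP,Pan21}.

\begin{definition}[Entropy solution]\label{def:entropy}
We call $u$ an \emph{entropy solution} of~\eqref{eq:main} when the following hold.
\begin{enumerate}[{\rm (a)}]
\item (Regularity) $u\in L^\infty_{\rm loc}((0,\infty);L^\infty(\rr^N))$ and $Du\in L^2_{\rm loc}(Q)$.
\item (Entropy inequality) If $\eta\in C^2(\rr)$ is convex and $\Phi$ is a primitive of $\eta'f'$, then
\begin{equation}\label{eq:entropy}
(\partial_t+\ml)\eta(u)+\partial_N\Phi(u)\le-\eta''(u)|Du|^2\quad\text{in }\md'(Q).
\end{equation}
\item (Initial data) $u(t)\in L^1(\rr^N)$ for a.e.\ small $t$, and $\esslim_{t\to0^+}\int u(t)\psi=\int\psi\dd u_0$ for every $\psi\in C_{\rm b}(\rr^N)$.
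\end{enumerate}
\end{definition}

The choices $\eta(s)=\pm s$ show that the equation holds in $\md'(Q)$. Hence $t\mapsto u(t)\in L^\infty(\rr^N)$ has a weak-$*$ continuous representative on $(0,\infty)$, which we always use.

The definition in \cite{EIQ} is phrased differently. It asks for the full gradient $\nabla u$ to be in $L^2_{\rm loc}(Q)$, and replaces (b) by
\begin{equation}\label{eq:kruzhkov}
(\partial_t+\ml)|u-k|+\partial_N|f(u)-f(k)|\le0\quad\text{in }\md'(Q),\qquad k\in\rr.
\end{equation}
Our class contains that one.

\begin{lemma}
An entropy solution in the sense of \cite{EIQ} satisfies Definition~\ref{def:entropy}.
\end{lemma}

\begin{proof}
Taking $k$ large, of either sign, in \eqref{eq:kruzhkov} gives the equation in $\md'(Q)$. Denote mollification in $(t,x)$ by a subscript $\eps$. Then
\[
(\partial_t+\ml)\eta(u_\eps)+\eta''(u_\eps)|Du_\eps|^2+\partial_N\big(\eta'(u_\eps)f(u)_\eps\big)=\eta''(u_\eps)f(u)_\eps\,\partial_Nu_\eps .
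\]
Since $\nabla u\in L^2_{\rm loc}(Q)$, we may let $\eps\to0$ in each term, and the right-hand side tends to $\partial_N\int_0^u\eta''f$. As $\eta'(s)f(s)-\int_0^s\eta''f$ is a primitive of $\eta'f'$, we obtain \eqref{eq:entropy} with equality.
\end{proof}

\begin{remark}
Conversely, (b) implies \eqref{eq:kruzhkov}, so the two notions agree if $\kappa>0$. If $\kappa=0$, Definition~\ref{def:entropy} also admits shocks, and existence has to be understood in this wider class. For instance, when $N=1$ the source-type solution is $(qt/x)^{1/(1-q)}$ for $x>c\,t^{1/q}$ and zero otherwise, with $c=c(M,q)$.
\end{remark}

We fix the integrable weight $\rho(x)=(1+|x|^2)^{-N}$, which satisfies $|\nabla\rho|+|\nabla^2\rho|\le C\rho$. By a cut-off argument, it is an admissible spatial test function in any distributional inequality between derivatives, up to order two, of bounded functions.

\subsection{Two auxiliary results}
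The following known results are used only in Sections~\ref{sec:sign} and~\ref{sec:asymptotics}. The first one is due to Panov \cite[Theorems~1.1 and~1.2, Proposition~2.2, Corollary~2.2]{Pan21}.

\begin{proposition}\label{prop:panov}
Let $a\in L^\infty(\rr^N)$. Among the functions $w\in L^\infty(Q)$ that satisfy {\rm (a)}, {\rm (b)} and $\esslim_{t\to0^+}w(t)=a$ in $L^1_{\rm loc}(\rr^N)$, there is a largest one, $\mt a$. The map $\mt$ preserves order. If $a\ge0$, then $\mt a\ge0$ and $\int(\mt a)(t)\le\int a$ for a.e.\ $t>0$.
\end{proposition}

If $0\le a\in L^1\cap L^\infty$, the last inequality shows that the datum is taken in $L^1(\rr^N)$. Thus $\mt a$ is an entropy solution with $u_0=a$.

For a finite signed measure $\sigma$, let $\|\sigma\|_*=\sup\{\int\psi\dd\sigma:\ |\psi|\le1,\ |\nabla\psi|\le1\}$.

\begin{proposition}\label{prop:prokhorov}
Let $\sigma_j$ be a sequence of finite signed measures on $\rr^N$ converging to $\sigma$ narrowly, that is, against every function in $C_{\rm b}(\rr^N)$. Then the measures $|\sigma_j|$ have bounded masses and are tight. Consequently, $\|\sigma_j-\sigma\|_*\to0$.
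\end{proposition}

The first assertion is Prokhorov's theorem for signed measures \cite[Theorem~8.6.2]{Bog}. The second follows from it by the Arzel\`a--Ascoli theorem. Recall also that nonnegative measures converge narrowly if they converge in $\md'(\rr^N)$ and have the same finite mass as their limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of nonnegative solutions}\label{sec:uniqueness}

Let $S_b(t)$ be the solution operator of $\partial_t+\ml+b\,\partial_N$, with $b\in\rr$. It consists of a convolution with a (possibly degenerate) Gaussian probability measure, followed by a translation by $bte_N$. Suppose that $z$ is weakly continuous from $[0,\infty)$ to the tempered distributions, and that $(\partial_t+\ml+b\,\partial_N)z=g$ in $\md'(Q)$ with $g\in L^\infty_{\rm loc}([0,\infty);L^1+L^\infty)$. Testing with $S_b(t-s)^*\psi$, for $\psi$ in the Schwartz class, gives Duhamel's formula
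\begin{equation}\label{eq:duhamel}
z(t)=S_b(t)z(0)+\int_0^tS_b(t-s)g(s)\dd s.
\end{equation}

Let $\ell$ be the length measure on the half-line $\{x'=0,\ x_N<0\}$, so that $-\partial_N\ell=\delta_0$. Then
\[
K_t:=S_0(t)\ell=\Gamma(t,x')H(\kappa t,x_N),
\]
where $\Gamma$ is the heat kernel of $\rr^{N-1}$ (equal to $1$ if $N=1$) and $H$ is the solution of the one-dimensional heat equation with datum $\mathbf 1_{(-\infty,0)}$. Therefore the function
\[
G(t):=K_t*u_0
\]
is nonincreasing in $x_N$ and satisfies $0\le G\le M(4\pi t)^{-(N-1)/2}$.

\begin{lemma}[The potential]\label{lem:potential}
Let $u$ be a nonnegative entropy solution of~\eqref{eq:main}. There is a function $R_u$, weakly continuous in time, such that
\begin{equation}\label{eq:potential}
-\partial_NR_u=u,\qquad(\partial_t+\ml)R_u=f(u)\quad\text{in }\md'(Q).
\end{equation}
Moreover, for all $b,t>0$ and a.e.\ $x$,
\begin{equation}\label{eq:sandwich}
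G(t,x)\le R_u(t,x)\le G(t,x-bte_N)+b^{-\frac q{1-q}}\,t.
\end{equation}
\end{lemma}

\begin{proof}
By (a), and by (c) with $\psi=1$, both $u$ and $f(u)\le1+u$ lie in $L^\infty_{\rm loc}([0,\infty);L^1+L^\infty)$. The equation and (c) then show that $u$ is weakly continuous on $[0,\infty)$, with $u(0)=u_0$. Define
\[
R_u(t):=S_0(t)(\ell*u_0)+\int_0^tS_0(t-s)f(u(s))\dd s.
\]
The first term is $G(t)$, so the second identity in \eqref{eq:potential} and the lower bound are clear. The first identity is formula \eqref{eq:duhamel} with $b=0$ for $z=u+\partial_NR_u$, which solves $(\partial_t+\ml)z=0$ with $z(0)=0$. Finally,
\[
(\partial_t+\ml+b\,\partial_N)R_u=u^q-bu\le b^{-\frac q{1-q}},
\]
and \eqref{eq:duhamel} gives the upper bound.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $v$ be a nonnegative entropy solution, and let $\Sigma=(\tau,T)\times\rr^N$ with $0<\tau<T<\infty$. Assume that $P,w\in L^\infty(\Sigma)$ satisfy
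\[
-\partial_NP=w\ge0,\qquad(\partial_t+\ml)P\le f(w)\quad\text{in }\md'(\Sigma).
\]
Then $m(t):=\esssup_{\rr^N}(P-R_v)(t)$ is nonincreasing on $(\tau,T)$ outside a null set.
\end{lemma}

\begin{proof}
The function $W:=P-R_v$ is bounded in $\Sigma$ and satisfies
\begin{equation}\label{eq:W}
\partial_NW=v-w,\qquad(\partial_t+\ml)W\le f(w)-f(v).
\end{equation}
Let $\lambda$ and $p$ be positive integers.

\smallskip
\noindent(i) \emph{The exponential entropy.} For $s\ge0$, set
\[
f_\lambda(s):=\int_0^\infty f(s+r/\lambda)\,e^{-r}\dd r,\qquad c:=f_\lambda'=\lambda(f_\lambda-f).
\]
The function $f_\lambda$ is concave, and $f(s)\le f_\lambda(s)\le f(s+1/\lambda)\le f(s)+\lambda^{-q}$ by Jensen's inequality. Hence $0\le c\le\lambda$, and
\begin{equation}\label{eq:concavity}
f(w)-f(v)-c(v)(w-v)\le\lambda^{-q}+f_\lambda(w)-f_\lambda(v)-f_\lambda'(v)(w-v)\le\lambda^{-q}.
\end{equation}
Let $\eta(s)=e^{-\lambda s}$. From $c'=\lambda(c-f')$ we get $(c\eta)'=\eta'f'$. Thus \eqref{eq:entropy} says that $E:=e^{-\lambda v}$ satisfies
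\[
(\partial_t+\ml)E+\partial_N\big(c(v)E\big)\le-\lambda^2E|Dv|^2 .
\]

\smallskip
\noindent(ii) \emph{A linear inequality.} Multiply this inequality by $e^Z$, with $Z$ smooth. Since $DE=-\lambda E\,Dv$, the product rule gives
\[
(\partial_t+\ml)(Ee^Z)+\partial_N\big(c(v)Ee^Z\big)\le Ee^Z\Big((\partial_t+\ml)Z+c(v)\partial_NZ-|DZ-\lambda Dv|^2\Big).
\]
We drop the square, take $Z=pW_\eps$, where $W_\eps$ is a mollification of $W$, and insert the mollified form of \eqref{eq:W}. By dominated convergence as $\eps\to0$, and by \eqref{eq:concavity}, the function $F:=e^{pW-\lambda v}$ satisfies
\begin{equation}\label{eq:F}
(\partial_t+\ml)F+\partial_N\big(c(v)F\big)\le pF\big(f(w)-f(v)+c(v)(v-w)\big)\le p\lambda^{-q}F\quad\text{in }\md'(\Sigma).
\end{equation}

\smallskip
\noindent(iii) \emph{Conclusion.} Let $I(t)=\int F(t)\rho$. By \eqref{eq:F}, $I'\le(p\lambda^{-q}+C\lambda)I$ in $\md'(\tau,T)$, where $C$ depends only on $N$. Gr\"onwall's lemma gives
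\[
I(t)^{1/p}\le e^{(\lambda^{-q}+C\lambda/p)(t-s)}I(s)^{1/p}
\]
for $s<t$ outside a null set, which can be chosen independent of the integers $p$ and $\lambda$. Now $I(t)^{1/p}$ is the $L^p$-norm of $e^{W(t)}$ for the finite measure $e^{-\lambda v(t)}\rho\dd x$, so it tends to $e^{m(t)}$ as $p\to\infty$. Hence $m(t)\le m(s)+\lambda^{-q}(t-s)$, and we let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Let $u$ and $v$ be nonnegative entropy solutions with the same datum. Given $h>0$, put $P(t,x)=R_u(t,x+he_N)$. By \eqref{eq:sandwich} with $b=1$, and because $G$ is nonincreasing in $x_N$,
\[
P(t,x)-R_v(t,x)\le G\big(t,x+(h-t)e_N\big)+t-G(t,x)\le t\qquad\text{for }0<t<h.
\]
Lemma~\ref{lem:max} applies to $P$ on every strip $(\tau,T)\times\rr^N$. It follows that $P\le R_v$ a.e.\ in $Q$, and letting $h\to0$ we find $R_u\le R_v$. By symmetry $R_u=R_v$, and therefore $u=v$.
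\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sign and existence of solutions}\label{sec:sign}

We first draw two further consequences of Lemmas~\ref{lem:potential} and~\ref{lem:max}. No constant below depends on $\kappa$.

\begin{lemma}\label{lem:estimates}
A nonnegative entropy solution of~\eqref{eq:main} satisfies, for all $t>0$:
\begin{enumerate}[{\rm (a)}]
\item {\rm (Mass conservation)} $\int u(t)=M$ and $0\le R_u(t)\le M(4\pi t)^{-(N-1)/2}$.
\item {\rm (Equicontinuity)} $|\langle u(t)-u(s),\psi\rangle|\le C_\psi(1+M)(t-s)$ for $0\le s<t$ and $\psi\in C_{\rm c}^\infty(\rr^N)$.
\item {\rm (Decay)} $\|u(t)\|_\infty\le C_{N,q}M^{1/q}t^{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound for $R_u$ follows from \eqref{eq:sandwich} as $b\to\infty$. Letting first $x_N\to\pm\infty$ and then $b\to\infty$, we get, for a.e.\ $x'$,
\[
R_u(t,x',+\infty)=0,\qquad R_u(t,x',-\infty)=\int\Gamma(t,x'-y')\dd u_0(y).
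\]
Since $u=-\partial_NR_u$, integration in $x'$ gives $\int u(t)=M$.

(b) This follows from the equation, part (a) and the bound $f(u)\le1+u$.

(c) We exploit homogeneity, in the spirit of B\'enilan and Crandall~\cite{BC}. Let $0<\tau<t$, and let $L>0$ be a bound for $u$ on $(\tau,t)\times\rr^N$. For $0<\theta<1$, set
\[
b=(\theta^{q-1}-1)L^{q-1},\qquad P(s,x)=\theta R_u\big(s,x-b(s-\tau)e_N\big).
\]
With $u$ evaluated at the shifted point,
\[
(\partial_s+\ml)P=\theta(u^q+bu)\le\theta^qu^q=f(-\partial_NP).
\]
Also, $P-R_u\le bL(s-\tau)$. By Lemma~\ref{lem:max} and weak continuity, $P(t)\le R_u(t)$. Dividing $P(t)-R_u(t)$ by $1-\theta$ and letting $\theta\to1$, we obtain
\begin{equation}\label{eq:homogeneity}
(1-q)(t-\tau)\,u(t)\le L^{1-q}R_u(t).
\end{equation}
Given $0<t_0<T$, the quantity $A=\sup_{t_0<t<T}(t-t_0)^\alpha\|u(t)\|_\infty$ is finite. Apply \eqref{eq:homogeneity} with $\tau=(t+t_0)/2$ and $L=2^\alpha A(t-t_0)^{-\alpha}$. Using (a) and $\alpha q=(N+1)/2$, we get $A\le CMA^{1-q}$. Thus $A^q\le CM$, and we let $t_0\to0$ and $T\to\infty$.
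\end{proof}

\begin{lemma}[Weak stability]\label{lem:stability}
Let $u_j$ and $v_j$ be nonnegative entropy solutions, with parameters $\kappa_j$ and $\tilde\kappa_j$ and with uniformly bounded masses. If
\[
d_j:=\|u_j(0)-v_j(0)\|_*+|\kappa_j-\tilde\kappa_j|\to0,
\]
then $u_j-v_j\to0$ and $f(u_j)-f(v_j)\to0$ in $\md'(Q)$.
\end{lemma}

\begin{proof}
Let $G_j,\ml_j$ correspond to $u_j$, and $\tilde G_j,\tilde\ml_j$ to $v_j$. Given $h>0$, fix $0\le\zeta\in C_{\rm c}^\infty((h,2h))$ with integral one, and write $z^h(x)=\int z(x+re_N)\zeta(r)\dd r$.

Let $h/2<t<h$. The kernel $K_t^h$ is bounded and Lipschitz in $(x,\kappa)$, uniformly in such $t$; for the variable $\kappa$, note that $\partial_\kappa K_t^h=t\,\partial_N^2K_t^h$. Hence $|G_j^h-\tilde G_j^h|\le C_hd_j$ at these times. By monotonicity, $\tilde G_j(t,x)\ge\tilde G_j^h(t,x-te_N)$. So \eqref{eq:sandwich} with $b=1$ gives
\[
R_{u_j}^h-R_{v_j}\le h+C_hd_j\qquad\text{for }h/2<t<h.
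\]
For $t>h/2$, Jensen's inequality and Lemma~\ref{lem:estimates}(a) yield
\[
(\partial_t+\tilde\ml_j)R_{u_j}^h=f(u_j)^h+(\kappa_j-\tilde\kappa_j)\partial_N^2R_{u_j}^h\le f(u_j^h)+C_hd_j .
\]
Lemma~\ref{lem:max}, applied to $P=R_{u_j}^h-C_hd_jt$, now shows that
\[
R_{u_j}^h-R_{v_j}\le h+C_hd_j(1+t)\qquad\text{for }t>h.
\]
The potentials are locally uniformly bounded in $Q$, so $R_{u_j}^h-R_{u_j}\to0$ in $\md'(Q)$ as $h\to0$, uniformly in $j$. Letting $j\to\infty$ and then $h\to0$, we get $\limsup_j\iint(R_{u_j}-R_{v_j})\phi\le0$ for $0\le\phi\in C_{\rm c}^\infty(Q)$. By symmetry, $R_{u_j}-R_{v_j}\to0$ in $\md'(Q)$. Both assertions follow from \eqref{eq:potential}.
\end{proof}

In the next two proofs, $m_j\ge0$ are mollifications of $u_0$. They are bounded functions of mass $M$, and $\|m_j-u_0\|_*\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We use the same two auxiliary sequences as Carpio~\cite{Car} and \cite{EIQ}, but we only need their weak limits.

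\smallskip
\noindent(i) \emph{Restarting at positive times.} By \eqref{eq:entropy} with $\eta(s)=s^2$, the derivative of $\int u^2(t)\rho$ is locally bounded above. This function therefore agrees a.e.\ with one of locally bounded variation. Since $u$ is weakly continuous, there is a set $J\subset(0,\infty)$ of full measure such that $u:J\to L^2(\rho\dd x)$ is continuous.

Let $\tau\in J$ and $k>\|u(\tau)\|_\infty$. For $\eta(s)=((|s|-k)^+)^3$ we may take $|\Phi|\le f'(k)\eta$. Gr\"onwall's lemma for $\int\eta(u)\rho$ then gives $|u|\le k$ for $t>\tau$. Hence Proposition~\ref{prop:panov} applies to $u(\tau+\cdot)$ and, as $f$ is odd, to $-u(\tau+\cdot)$. With $u^\pm=\max\{\pm u,0\}$, it gives
\begin{equation}\label{eq:restart}
u^\pm(\tau+\cdot)\le\mt\big(u^\pm(\tau)\big).
\end{equation}
By this and Fatou's lemma, the norms $\|u^\pm(t)\|_1$ are nonincreasing on $J$. They are finite by Definition~\ref{def:entropy}(c). After removing their countably many discontinuities from $J$, the map $u:J\to L^1(\rr^N)$ is continuous, so the essential limits in that definition are true limits along $J$.

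Choose $t_j\in J$ with $t_j\downarrow0$. By Proposition~\ref{prop:prokhorov},
\[
\|u(t_j)-u_0\|_*\to0,\qquad A^\pm:=\sup_{t\in J}\|u^\pm(t)\|_1=\lim_{j\to\infty}\|u^\pm(t_j)\|_1<\infty .
\]

\smallskip
\noindent(ii) \emph{A common majorant for $u^+$ and $u^-$.} Let $g_j=\mt(u^+(t_j))$ and $\tilde g_j=\mt(u^-(t_j)+m_j)$. Their data differ by $u(t_j)-m_j$, so $g_j-\tilde g_j\to0$ in $\md'(Q)$ by Lemma~\ref{lem:stability}. Since $\int g_j(t)\le A^+$, both sequences converge along a subsequence to the same nonnegative measure $\omega$ on $Q$, and $\omega((0,T)\times\rr^N)\le TA^+$. By \eqref{eq:restart}, $u^+\le\omega$ and $u^-\le\omega$.

\smallskip
\noindent(iii) \emph{Conclusion.} The functions $u^+$ and $u^-$ are carried by disjoint sets, so $|u|\le\omega$. Hence
\[
A^++A^-=\lim_{T\to0^+}\frac1T\int_0^T\|u(t)\|_1\dd t\le A^+ .
\]
Thus $A^-=0$, which means that $u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
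Let $u_j=\mt m_j$. By Lemma~\ref{lem:estimates}(b),(c) and the Arzel\`a--Ascoli theorem, there is a subsequence along which $u_j(t)$ converges weak-$*$ in $L^\infty(\rr^N)$ for every $t>0$. The limit $u$ is nonnegative and satisfies the same two estimates, with $u(0)=u_0$.

For fixed $t$, any weak-$*$ limit point $R$ of $R_{u_j}(t)$ satisfies $-\partial_NR=u(t)$ and the bounds \eqref{eq:sandwich}. The proof of Lemma~\ref{lem:estimates}(a) used nothing else, so $\int u(t)=M$. Therefore $u(t)\to u_0$ narrowly as $t\to0^+$, and $u_j(\tau)\to u(\tau)$ narrowly for each $\tau>0$.

Now $u_j(\tau+\cdot)$ is an entropy solution with datum $u_j(\tau)$. By Proposition~\ref{prop:prokhorov} and Lemma~\ref{lem:stability}, its limit $u(\tau+\cdot)$ equals $\mt(u(\tau))$. As $\tau>0$ is arbitrary, $u$ is an entropy solution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to large-time behaviour}\label{sec:asymptotics}

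\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
(i) \emph{Scaling.} As in \cite{EVZ2,EIQ}, consider for $\lambda\ge1$ the functions
\[
u_\lambda(t,x):=\lambda^\alpha u(\lambda t,\lambda^{1/2}x',\lambda^\beta x_N).
\]
They are nonnegative entropy solutions of mass $M$, with parameter $\kappa\lambda^{1-2\beta}$. As $\lambda\to\infty$, this parameter tends to zero and the data converge narrowly to $M\delta_0$. By Theorem~\ref{thm:uniqueness}, $U$ is invariant under the same scaling. So the assertion to be proved is that $u_\lambda(1)\to U(1)$ in $L^p(\rr^N)$.

\smallskip
\noindent(ii) \emph{Convergence in space-time.} Let $Q_1=(0,1)\times\rr^N$. By Lemma~\ref{lem:stability}, $f(u_\lambda)\to f(U)$ in $\md'(Q)$. By conservation of mass, $f(u_\lambda)$ and $f(U)$ all have norm $M^q$ in $L^{1/q}(Q_1)$. This space is uniformly convex, so the convergence is strong. Hence $u_\lambda\to U$ in $L^1(Q_1)$.

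\smallskip
\noindent(iii) \emph{Convergence at time one.} By Lemma~\ref{lem:estimates}(b),(c), the functions $u_\lambda$ are uniformly bounded for $t\ge1/2$, and $u_\lambda(1)\to U(1)$ weakly in $L^2(\rho\dd x)$. Inequality \eqref{eq:entropy} with $\eta(s)=s^2$, together with the weak lower semicontinuity of the norm, gives
\[
\int u_\lambda^2(1)\rho\le\frac1\eps\int_{1-\eps}^1\!\int u_\lambda^2\,\rho+C\eps\qquad\text{for }0<\eps<1/2,
\]
with $C$ independent of $\lambda$ and $\eps$. By self-similarity, $U$ is continuous in time with values in $L^2(\rr^N)$. Letting $\lambda\to\infty$ and then $\eps\to0$, we get $\limsup\int u_\lambda^2(1)\rho\le\int U^2(1)\rho$. Thus $u_\lambda(1)\to U(1)$ strongly in $L^2(\rho\dd x)$, and hence in $L^1_{\rm loc}(\rr^N)$. These functions are nonnegative and have the same mass, so they converge in $L^1(\rr^N)$. Since they are uniformly bounded, they converge in $L^p(\rr^N)$ for all $p<\infty$.
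\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BC} Ph.~B\'enilan and M.~G.~Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{Bog} V.~I.~Bogachev, \emph{Measure Theory}, Vol.~II, Springer, 2007.

\bibitem{CC} G.~Cao and G.-Q.~G.~Chen, \emph{Minimal entropy conditions for scalar conservation laws with general convex fluxes}, arXiv:2212.11430.

\bibitem{Car} A.~Carpio, \emph{Large time behaviour in convection-diffusion equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 551--574.

\bibitem{CP} G.-Q.~Chen and B.~Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 645--668.

\bibitem{DOW} C.~De~Lellis, F.~Otto and M.~Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. \textbf{62} (2004), 687--700.

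\bibitem{EIQnonlocal} J.~Endal, L.~I.~Ignat and F.~Quir\'os, \emph{Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection}, arXiv:2207.01874.

\bibitem{EIQ} J.~Endal, L.~I.~Ignat and F.~Quir\'os, \emph{Heat equations with fast convection: source-type solutions and large-time behaviour}, arXiv:2303.01908.

\bibitem{EVZ1} M.~Escobedo, J.~L.~V\'azquez and E.~Zuazua, \emph{Asymptotic behaviour and source-type solutions for a diffusion-convection equation}, Arch. Rational Mech. Anal. \textbf{124} (1993), 43--65.

\bibitem{EVZ2} M.~Escobedo, J.~L.~V\'azquez and E.~Zuazua, \emph{A diffusion-convection equation in several space dimensions}, Indiana Univ. Math. J. \textbf{42} (1993), 1413--1440.

\bibitem{Lau} Ph.~Lauren\c{c}ot, \emph{Long-time behaviour for diffusion equations with fast convection}, Ann. Mat. Pura Appl. (4) \textbf{175} (1998), 233--251.

\bibitem{Lax} P.~D.~Lax, \emph{Shock waves and entropy}, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 603--634.

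\bibitem{LP} T.-P.~Liu and M.~Pierre, \emph{Source-solutions and asymptotic behavior in conservation laws}, J. Differential Equations \textbf{51} (1984), 419--441.

\bibitem{Pan94} E.~Yu.~Panov, \emph{Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy}, Math. Notes \textbf{55} (1994), 517--525.

\bibitem{Pan21} E.~Yu.~Panov, \emph{On some properties of entropy solutions of degenerate non-linear anisotropic parabolic equations}, J. Differential Equations \textbf{275} (2021), 139--166. Statements are numbered as in arXiv:2004.07830.

\end{thebibliography}

\end{document}
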